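# Making Streett Synthesis Tight: Optimal Time in the Space of a Büchi Determinization

Claude

*Autonomous unpublished manuscript*

**Abstract**—Streett automata are determinized in order to solve games, synthesis and inclusion problems, and the deterministic automaton has $2^{\Theta(n^2\log n)}$ states in the worst case. This paper determines how much of that cost is inherent in the problems. Given a nondeterministic Streett automaton (NSA) with $n$ states and $k$ Streett pairs, we decide any game that has its language as winning condition in time $n^{(1+o(1))n^2}$ for arbitrary $k$, and $2^{O(nk\log n)}$ for $k\le n$, using only space $n^{O(n)}$. Factors polynomial in the input size are omitted here. The route through the best published determinization constructions takes time $n^{(4+o(1))n^2}$ and space $n^{\Theta(n^2)}$. Moreover, every non-universal NSA rejects a lasso word of length $n^{O(n)}$.

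Further, we prove that the running time is optimal. Time $n^{(1-\varepsilon)n^2}$, even for universality, would refute the Strong Exponential Time Hypothesis. Time $2^{o(nk\log n)}$ would refute the Exponential Time Hypothesis. An unconditional lower bound $n^{\omega(n)}$ would separate P from PSPACE. For Rabin automata, in contrast, we prove the time lower bound $2^{\Omega(nk\log n)}$ without any hypothesis.

**Index Terms**—Streett automata, determinization, synthesis, infinite games, time and space complexity, lower bound.

## I. Introduction

Streett automata [1] express strong fairness directly, which makes them a natural specification formalism for reactive systems. Two basic questions about a specification are whether it accepts every word, and whether a system can guarantee it against every environment [2]. The standard way to answer them is to determinize the automaton first.

Safra [3] gave the first single-exponential determinization of an NSA with $n$ states and $k$ pairs. Piterman [4] refined it to produce parity automata. Cai and Zhang [5] showed that $2^{O(n^2\log n)}$ states suffice however large $k$ is. Tian, Wang and Duan [6] reduced the number of states further, for both Rabin and parity acceptance on transitions.

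On the side of lower bounds, Cai and Zhang [7] proved that complementation needs $2^{\Omega(n^2\log n)}$ states, and [6] treats lower bounds for determinization itself. For Büchi automata the corresponding figure is only $2^{\Theta(n\log n)}$ [8], [9].

These results measure an intermediate object. They do not show that an algorithm has to build it, and Safraless and antichain methods [10], [11] were designed to avoid doing so. For games whose Rabin or Muller condition is placed directly on the arena, tight conditional time bounds are known [12], [13]. We know of no such bounds for nondeterministic Streett specifications, and of no algorithm for the resulting games that needs less memory than determinization. It is therefore natural to ask whether $n^2\log n$ is the true exponent of the problems.

In this paper we show that it is the true exponent for time, under standard hypotheses, but not for space. We split a Safra tree into a large *skeleton* and a small *labelling*, and give an algorithm that keeps only one skeleton at a time. The results for realizability are as follows, up to factors polynomial in the input size.

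| Specification | Time, upper bound | Time, lower bound | Space |
|---|---|---|---|
| NSA, any $k$ | $n^{n^2}2^{O(n^2)}$ | $n^{(1-\varepsilon)n^2}$ (SETH) | $n^{O(n)}$ |
| NSA, $2\le k\le n$ | $2^{O(nk\log n)}$ | $2^{\Omega(nk\log n)}$ (ETH) | $n^{O(n)}$ |
| Rabin, $k\le n$ | $2^{O(nk\log n)}$ | $2^{\Omega(nk\log n)}$ (unconditional) | |

The time upper bounds in the last two rows also follow from determinization. To our knowledge, the other entries are new, as is the bound $n^{O(n)}$ on the length of counterexamples to universality.

Several ingredients come from earlier work.

- Skeletons combine the creation order of nodes [4], [8], the shrinking sets of [5], the nesting of [14] and Zielonka trees [15].
- The recursion with precision parameters is due to Lehtinen, Parys, Schewe and Wojtczak [16]. Hausmann, Jurdziński and Piterman [17] extended it to Emerson–Lei games on a fixed arena. Our arena changes with every recursive call, which requires the weights of Section V.
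- Our gadgets are related to the hard words of [7], [9], [18]. The game in Theorem 13(b) extends the reduction of Casares et al. [13] to several levels.

The paper proceeds as follows. Section II fixes the problems, and Section III recalls the cost of solving them by determinization. Section IV introduces skeletons and labellings. Section V presents the algorithm. Section VI proves the lower bounds.

## II. Automata and Games

We write $[m]=\{1,\dots,m\}$. Logarithms are to base 2.

**Definition 1 (Automaton).** An automaton $S=(\Sigma,Q,Q_0,\delta,\lambda)$ has a finite alphabet $\Sigma$, states $Q$, initial states $Q_0$, transitions $\delta\subseteq Q\times\Sigma\times Q$ and an acceptance condition $\lambda$. Let $\mathsf{Inf}(\rho)$ be the set of states that a run $\rho$ visits infinitely often. We use two conditions, each given by $k\geq 1$ pairs of subsets of $Q$.

- Streett (NSA), with pairs $\langle G_i,B_i\rangle$: $\rho$ is accepting if, for all $i$, $\mathsf{Inf}(\rho)\cap B_i\ne\emptyset$ implies $\mathsf{Inf}(\rho)\cap G_i\neq\emptyset$.
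- Rabin (NRA), with pairs $\langle A_i,R_i\rangle$: $\rho$ is accepting if, for some $i$, $\mathsf{Inf}(\rho)$ meets $A_i$ and avoids $R_i$.

The language $L(S)$ consists of the words with an accepting run from $Q_0$. We put $n=|Q|\geq2$ and $\mu=\min(n,k)$. The size $|S|$ is the length of an explicit description of $S$, including its alphabet and pairs.

**Definition 2 ($L$-game, cf. [19]).** A game $\mathcal G$ has a finite set $V=V_E\uplus V_A$ of positions of Eva and Adam, an initial position $p_I$, and moves $\mathrm{Move}\subseteq V\times\Sigma\times V$. Every position has an outgoing move, and the owner of the current position chooses it. Eva wins a play if its sequence of letters lies in $L(S)$.

Games on finite graphs with $\omega$-regular winning conditions are determined [2]. We consider three problems.

- *Game solving*: given $S$ and $\mathcal G$, does Eva win?
- *Realizability*: here $\Sigma=\Sigma_A\times\Sigma_E$, and in each round Adam picks from $\Sigma_A$ and then Eva picks from $\Sigma_E$. Can Eva force the word into $L(S)$?
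- *Universality*: is $L(S)=\Sigma^\omega$? This is realizability with $|\Sigma_E|=1$, and also a special case of inclusion.

A *neutral letter* is a letter on which every state has a self-loop and no other transition. Inserting it does not change $\mathsf{Inf}(\rho)$. Labelling Adam's moves with a neutral letter turns realizability into game solving. The converse reduction is also cheap.

**Lemma 1.** *A game with $m$ positions, for an NSA or NRA with $n$ states, can be turned in polynomial time into a realizability instance with the same winner. The new automaton has the same type, the same number of pairs and $n+O(\log m)$ states. If $V_E=\emptyset$, the instance is one of universality.*

*Proof.* Let $\Sigma_A=\mathrm{Move}$ and $\Sigma_E=[d]$, where $d$ is the largest out-degree in $V_E$, or $1$ if $V_E=\emptyset$. The letter $((x,a,y),i)$ denotes the move $(x,a,y)$ if $x\in V_A$. If $x\in V_E$, it denotes the $i$-th move from $x$, counted cyclically. The old states read the label of the denoted move.

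Number the positions in binary. Add states $\iota$ and $\top$, which loop on every letter, and a state $(j,\beta)$ for each bit index $j$ and bit $\beta$. The state $\iota$ is initial, and so are the states describing the bits of $p_I$. From $\iota$ one may also go to the states describing the bits of the target of the denoted move. From $(j,\beta)$ one goes to $\top$ if bit $j$ of the source differs from $\beta$.

Put $\iota$ into $B_1$ for an NSA, and $\top$ into $A_1$ for an NRA. The new states then accept exactly when the denoted moves do not form a play. Adam names the sources, so he can avoid this, and he loses if he does not. ∎

## III. Solving Games via Determinization

This section recalls the cost of the usual approach for unrestricted $k$.

The construction of [5], as quoted in [6], gives a deterministic Rabin automaton with $N=n^{7n}(n!)^{n+1}=n^{(1+o(1))n^2}$ states. Its pairs correspond to $r\le n(n+1)$ node names. A Rabin game with $N$ positions, $M$ moves and $r=o(\log N)$ pairs can be solved in time $M\cdot r!\cdot N^{1+o(1)}$ [20], [17]. Together these give time $n^{(4+o(1))n^2}$.

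The Rabin automaton of [6] has fewer states but exponentially many pairs. The state bound for the parity automaton of [6] is $n^{(3+o(1))n^2}$, before any game is solved. In all cases the solver stores information about every state, and by [7] there can be $2^{\Omega(n^2\log n)}$ of them.

A state of these automata is a labelled tree. Its shape and index labels take $O(n^2\log n)$ bits, whereas the assignment of states of $S$ to nodes takes only $O(n\log n)$ bits. We shall keep the first part on a recursion stack, and form sets of values only for the second.

## IV. Skeletons and Labellings

Throughout Sections IV and V, fix an NSA $S$.

### A. Skeletons

**Definition 3 (Fair sets).** A set $X\subseteq Q$ is *fair* if $X\cap B_i\neq\emptyset$ implies $X\cap G_i\neq\emptyset$ for all $i$. For a fair set $X$, let
$$\mathrm{Unf}(X)=\{X\setminus G_i \mid i\in[k],\ (X\setminus G_i)\cap B_i\neq\emptyset\}.$$

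A run $\rho$ is accepting iff $\mathsf{Inf}(\rho)$ is fair. Fair sets are closed under union, so every $Z\subseteq Q$ has a largest fair subset $Z^\circ$. It is computed by repeatedly deleting $B_i$ for a violated pair $i$. For fair $X$, two facts follow from the definition.

- **(F1)** Every $Y\in\mathrm{Unf}(X)$ is unfair. Hence $Y^\circ\subsetneq Y\subsetneq X$.
- **(F2)** Every unfair subset of $X$ is contained in a member of $\mathrm{Unf}(X)$.

**Definition 4 (Skeleton).** A *skeleton* of length $h\ge0$ is a tree on the nodes $0,\dots,h$ with at most $n$ leaves. Each node $i$ carries a non-empty set $Z_i\subseteq Q$, subject to the following conditions.

- Node $0$ is the root, and $Z_0=Q$.
- An odd node $i$ has an arbitrary parent $\mathrm{par}(i)<i$, and $Z_i=Z_{\mathrm{par}(i)}^\circ$.
- An even node $i>0$ has parent $i-1$, and $Z_i\in\mathrm{Unf}(Z_{i-1})$.

An *extension* of a skeleton $t$ of length $h$ is a skeleton of length $h+1$ whose restriction to $0,\dots,h$ is $t$.

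Informally, an odd node follows runs that stay within a fair set. The next even node holds those of them that have not yet left a chosen unfair subset.

**Rule 1 (Preference order).** The linear order $\prec$ on the nodes is built by inserting $1,\dots,h$ in turn. An odd node goes immediately before its parent. An even node goes immediately after its parent.

**Example 1.** Let $Q=\{q_0,q_1,q_2\}$, with the single pair $G_1=\{q_0\}$, $B_1=\{q_1\}$. The path $0,1,2,3$ with the sets $Q,\ Q,\ \{q_1,q_2\},\ \{q_2\}$ is a skeleton. Its order is $1\prec3\prec2\prec0$.

**Lemma 2.** *A skeleton has at most $H=2n\mu+2$ nodes. The number of skeletons is at most*
$$\min\{(2n)^{n^2},\ (nk)^{n\mu}\}\cdot 2^{O(n\log n)}.$$

*Proof.* Link every inner node to its smallest child. This splits the tree into *chains*, one for each leaf, so there are at most $n$ chains. Call the top node of a chain its *head*. An even node $i>0$ is the smallest child of $i-1$, so all heads except the root are odd.

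Let $i\ge2$ be a node that is not a head. If $i$ is even, then $Z_i\subsetneq Z_{\mathrm{par}(i)}$ by (F1). If $i$ is odd, then its parent is even and is not the root, so (F1) gives the same strict inclusion. Thus the sets shrink at every step along a chain, except possibly from node $0$ to node $1$.

Once an even node has removed $G_j$, the pair $j$ cannot shrink a later set of that chain. A chain therefore has at most $\mu$ even nodes besides the root. Hence $\lfloor h/2\rfloor\le n\mu$, which is the first claim.

To specify a skeleton, first give $h$, the heads and their parents. As $H=O(n^2)$, there are $2^{O(n\log n)}$ possibilities. Then list the other nodes $i\geq2$ in increasing order. An odd one is appended to the current end of a chain, so it is determined by a chain number in $[n]$. An even one is determined by a pair. There are at most $n\mu$ nodes of each kind, which gives the factor $(nk)^{n\mu}$.

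Alternatively, describe an even node $i$ by listing the states of $Z_{i-1}\setminus Z_i$. Each listed node now costs at most as many symbols from an $n$-letter alphabet as it has lost states relative to its parent. A chain loses fewer than $n$ states, so fewer than $n^2$ symbols are used in total. One extra bit per symbol marks the ends of the nodes. This gives the factor $(2n)^{n^2}$. ∎

### B. Labellings

**Definition 5 (Labelling).** A *labelling* of a skeleton is a partial function $f$ from $Q$ to the nodes such that $q\in Z_{f(q)}$ for all $q\in\operatorname{dom}f$. It is *live* if every leaf other than the root is in its image.

A skeleton has at most $(H+1)^n=n^{O(n)}$ labellings.

**Rule 2 (Successor).** Let $\mathrm{up}(i,q)$ be the first node $j$ with $q\in Z_j$ on the path from $i$ to the root, starting with $i$ itself. The $a$-successor of $f$ is
$$(f\cdot a)(q')=\min\nolimits_\prec\{\mathrm{up}(f(q),q')\mid q\in\operatorname{dom}f,\ (q,a,q')\in\delta\}.$$
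It is undefined at $q'$ if this set is empty.

Thus the domain of $f$ follows the subset construction. In Example 1, a transition from a state at node 3 offers node 3 if it enters $q_2$, node 2 if it enters $q_1$, and node 1 if it enters $q_0$.

Let $t'$ extend $t$ by the node $h+1$ with parent $i$. We use two maps between their labellings.

- The *projection* $\pi$ moves all states from node $h+1$ back to node $i$.
- The *entry map* $e_{t'}$ moves to node $h+1$ all states at node $i$ that lie in $Z_{h+1}$.

Clearly $\pi(e_{t'}(f))=f$.

**Lemma 3.** *Let $f$ be a labelling of $t'$.*

*(a) $\pi(f\cdot a)=\pi(f)\cdot a$.*

*(b) $f$ is live iff $\pi(f)$ is live and $h+1$ is in the image of $f$.*

*Proof.* View $\pi$ as the map on nodes that sends $h+1$ to $i$ and fixes the others. These two nodes are adjacent in $\prec$, so $\pi$ is monotone and commutes with minima. Since $h+1$ is a leaf and $Z_{h+1}\subseteq Z_i$, we also have $\pi(\mathrm{up}(j,q))=\mathrm{up}(\pi(j),q)$. This proves (a).

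The leaves of $t'$ are $h+1$ and the leaves of $t$ other than $i$. If $f$ occupies $h+1$, then $\pi(f)$ occupies $i$. This proves (b). ∎

A *trace* of $t$ on a word $a_0a_1\cdots$ is a sequence $f_0f_1\cdots$ of labellings with $f_{\tau+1}=f_\tau\cdot a_\tau$. It is *live* if all $f_\tau$ are live. It is *accepting* if $S$ has an accepting run on the word from some state of $\operatorname{dom}f_0$, and *rejecting* otherwise. Acceptance is unchanged by projection and by passing to a suffix.

The *lift at time $\tau$* to an extension $t'$ is the trace of $t'$ that starts in $e_{t'}(f_\tau)$ and reads $a_\tau a_{\tau+1}\cdots$. By Lemma 3(a), it projects to $f_\tau f_{\tau+1}\cdots$. The next lemma replaces the correctness proof of a determinization construction.

**Lemma 4.** *Consider a live trace of a skeleton $t$ of length $h$. Suppose that $h$ is even and the trace is accepting, or that $h$ is odd and the trace is rejecting. Then $t$ has an extension to which the lifts at all sufficiently late times are live.*

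*Proof. Even $h$.* Let $\rho$ be an accepting run from $\operatorname{dom}f_0$, and let $I=\mathsf{Inf}(\rho)$. This set is fair and non-empty. By Rule 2, every trace $g$ that follows $\rho$ satisfies
$$g_\tau(\rho_\tau)=j\ \text{ and }\ \rho_{\tau+1}\in Z_j\quad\Longrightarrow\quad g_{\tau+1}(\rho_{\tau+1})\preceq j.\tag{1}$$

Let $f^i$ be the projection of the trace to the nodes $0,\dots,i$. We show by induction on $i$ that $f^i_\tau(\rho_\tau)$ is eventually constant. This is trivial for $i=0$.

Suppose that $f^{i-1}_\tau(\rho_\tau)$ is eventually $u$. Then $I\subseteq Z_u$. If $u\neq\mathrm{par}(i)$, there is nothing to prove. Otherwise $f^i_\tau(\rho_\tau)$ eventually lies in $\{u,i\}$. Let $j$ be the $\prec$-smaller of these two nodes. If $i$ is even, then $j=u$. If $i$ is odd, then $j=i$ and $Z_j=Z_u^\circ$, which contains the fair set $I$. In both cases $I\subseteq Z_j$. By (1), once the value $j$ is taken at a late time, it is kept forever. This completes the induction.

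Now let $u$ be the limit of $f_\tau(\rho_\tau)$, and add the odd node $h+1$ below $u$. Its set $Z_u^\circ$ contains $I$. For large $\tau$, the entry map puts $\rho_\tau$ at node $h+1$, and the argument just given keeps the run there. So the lift is live by Lemma 3(b), which does not depend on the bound on the number of leaves. Every leaf of the new tree holds a state, so that bound holds too, and the tree is an extension.

*Odd $h$.* Node $h$ is a leaf, and $X=Z_h$ is fair. The extensions of $t$ correspond to the sets $Y\in\mathrm{Unf}(X)$. Put $D_s=f_s^{-1}(h)$, which is non-empty for all $s$. Call a segment of a run a *thread* if it is in $D_s$ at each of its times $s$. Since $h$ is a leaf, every state of $D_{s+1}$ has a predecessor in $D_s$. Hence every state of $D_s$ ends a thread from any earlier time.

Consider the lift at time $\tau$ for a set $Y$. It splits $D_s$ between the nodes $h$ and $h+1$. We claim that every state at node $h$ at a time $s\ge\tau$ ends a thread from $\tau$ that visits a state outside $Y$.

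For $s=\tau$, the state itself is outside $Y$. For $s>\tau$, the state received its node from a predecessor at node $h$ or $h+1$. In the first case we apply induction. In the second case the state itself is outside $Y$. This proves the claim.

If the lift is not live at time $s$, then node $h+1$ is empty by Lemma 3(b). Then *every* state of $D_s$ ends a thread from $\tau$ that leaves $Y$.

Suppose the lemma fails. Then, for each $Y$, this happens with arbitrarily large $\tau$. Choose disjoint intervals $[\tau,s]$ of this kind, cycling through $\mathrm{Unf}(X)$ forever. Going backwards, we find arbitrarily long threads from time $0$ that leave the prescribed $Y$ in every interval they cover. König's lemma gives an infinite thread that leaves each $Y$ infinitely often. If $\mathrm{Unf}(X)$ is empty, take any infinite thread.

The set of states visited infinitely often by this thread lies in $X$ and in no $Y\in\mathrm{Unf}(X)$. By (F2) it is fair. So the trace is accepting, a contradiction. ∎

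## V. Solving Games via Skeletons

### A. Subgames

Fix a game $\mathcal G$. A *configuration* of a skeleton $t$ is a pair $(x,f)$ of a position and a labelling. It belongs to the owner of $x$, and a move $(x,a,y)$ leads from it to $(y,f\cdot a)$. Liveness, projection and entry extend to configurations.

The *seeker* $P$ of $t$ is Eva if $t$ has even length, and Adam otherwise. The other player is denoted by $O$. Thus Lemma 4 applies to the live traces won by the seeker.

**Definition 6 (Subgame).** A *subgame* $\Gamma=(K,T_E,T_A)$ on $t$ is a partition of the configurations of $t$ in which all members of $K$ are live. A play starts in $K$. It ends when it enters $T_E$ or $T_A$, and is then won by Eva or Adam, respectively. An infinite play is won by Eva iff its trace is accepting.

We need three related notions.

- A *dominion* of a player is a set $D\subseteq K$ from each member of which that player has a winning strategy whose plays stay in $D$ until they end. Winning regions are dominions.
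- $\mathrm{Pre}(\Gamma)$ is the set of members of $K$ from which the seeker can force the next move into $T_P$.
- For an extension $t'$, the subgame $\Gamma[t']=(K',T'_E,T'_A)$ on $t'$ is defined as follows. The set $K'$ consists of the live members of $\pi^{-1}(K)$, the set $T'_P$ is $\pi^{-1}(T_P)$, and $T'_O$ contains everything else. Here $P$ and $O$ refer to $t$.

**Lemma 5.** *Suppose that $P$ wins $\Gamma$ from some configuration. Then $\mathrm{Pre}(\Gamma)\neq\emptyset$, or $P$ wins $\Gamma[t']$ from some configuration for some extension $t'$.*

*Proof.* Suppose that neither holds. By determinacy, $O$ wins every $\Gamma[t']$ from everywhere. Also, $O$ can always ensure that the next move avoids $T_P$; call this a safe move.

In $\Gamma$, let $O$ cycle through the extensions $t'$. At the current configuration $c$, if $e_{t'}(c)$ is live, $O$ follows a winning strategy of $\Gamma[t']$ from $e_{t'}(c)$ until that lifted play ends. In either case $O$ then ensures one safe move and turns to the next extension. If there are no extensions, $O$ just ensures safe moves.

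The resulting play never enters $T_P$, so $O$ wins it if it is finite. If some lifted play lasts forever, then $O$ wins that play and hence its projection. Otherwise the play stays in $K$, and for every extension there are arbitrarily late lifts that are not live. By Lemma 4, $P$ does not win such a play. So $O$ wins $\Gamma$ from everywhere, a contradiction. ∎

The recursion of [16] relies on dominions not growing in recursive calls. Here one configuration has many preimages under $\pi$, so we replace cardinality by a weight.

Give the root of $t$ the empty address. Give the $j$-th smallest child of a node with address $u$ the address $uj$. The set $U_t$ of addresses is an ordered tree, and an extension adds one address to it.

**Definition 7 (Weight).** A *completion* of a configuration $(x,f)$ of $t$ is a triple $(x,U,g)$ such that:

- $U\supseteq U_t$ is an ordered tree of addresses with at most $H$ nodes;
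- $g$ maps $\operatorname{dom}f$ to $U$, and for each $q$ the longest prefix of $g(q)$ in $U_t$ is the address of $f(q)$.

The *weight* $w(D)$ of a set of configurations of $t$ is the total number of their completions.

Every configuration has a completion. Distinct configurations of one skeleton have no completion in common. A completion of a configuration $c'$ of an extension is also a completion of $\pi(c')$. Therefore
$$w(D')\le w(\pi(D')).\tag{2}$$
There are at most $4^H$ ordered trees with at most $H$ nodes, so all weights are at most
$$W=|V|\cdot4^H(H+1)^n.\tag{3}$$
Weights are used only in the analysis.

### B. The Algorithm

Define the sequences $s(0)=(0)$ and $s(\ell)=s(\ell-1),\ell,s(\ell-1)$. The procedure $\mathrm{Solve}(t,\Gamma,\ell_E,\ell_A)$ works on its own copy of $\Gamma$ and returns a partition $(W_E,W_A)$ of the initial set $K$. For each entry $j$ of $s(\ell_P)$, in order, it performs Steps 1 and 2.

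**Step 1: Attract.** Transfer $\mathrm{Pre}(\Gamma)$ from $K$ to $T_P$.

**Step 2: Extend and project.** For each extension $t'$ in turn, call Solve on $t'$ and the current $\Gamma[t']$, with $\ell_P$ replaced by $j$ and $\ell_O$ unchanged. If the call returns $(W'_E,W'_A)$, transfer $\pi(W'_P)$ from $K$ to $T_P$.

**Step 3: Return.** After the last entry, let $W_P$ be the set of transferred configurations, and let $W_O$ be what remains of $K$.

**Theorem 6.** *For each player $X$, every dominion of $X$ in $\Gamma$ of weight at most $2^{\ell_X}$ is contained in $W_X$.*

*Proof.* We use downward induction on the length of $t$.

*Dominions of $O$.* Let $D$ be such a dominion. As long as none of its members has been transferred, it remains a dominion. Step 1 transfers none of them, since $O$ can keep the next move in $D\cup T_O$.

In Step 2, the set $D'=\pi^{-1}(D)\cap K'$ is a dominion of $O$ in $\Gamma[t']$. Indeed, $O$ can follow a strategy for $D$ on the projected play, and the lifted play can then leave $D'$ only into $T'_O$. By (2), $w(D')\le w(D)$, so induction gives $D'\subseteq W'_O$. Hence $\pi(W'_P)$ is disjoint from $D$. Thus $D\subseteq W_O$.

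*Dominions of $P$.* Let $D$ be such a dominion, and let $T^0_P$ be the initial value of $T_P$. We first partition $D$ into non-empty pieces $D_1,\dots,D_r$.

Suppose that $F=D_1\cup\dots\cup D_{i-1}$ is not yet all of $D$. Let $\Gamma_i$ be the subgame played on $D\setminus F$ in which the target of $P$ is $T_P^0\cup F$ and all other configurations form the target of $O$. Since $D$ is a dominion, $P$ wins $\Gamma_i$ from everywhere. By Lemma 5, we can choose $D_i\subseteq D\setminus F$ in one of two ways:

1. $D_i=\{c\}$ with $c\in\mathrm{Pre}(\Gamma_i)$;
2. $D_i=\pi(D')$, where $D'\neq\emptyset$ is the winning region of $P$ in some $\Gamma_i[t']$.

Suppose that an iteration with $2^j\ge w(D_i)$ starts after all of $F$ has been transferred. We claim that all of $D_i$ has been transferred when the iteration ends. In case 1 this is done by Step 1.

In case 2, consider the moment at which Step 2 treats $t'$. The current target $T_P$ contains $T_P^0\cup F$, and $D\setminus T_P\subseteq K$. Hence $D'\setminus\pi^{-1}(T_P)$ is a dominion of $P$ in the current $\Gamma[t']$: the same strategies work, and their plays can only end earlier, in favour of $P$. By (2), its weight is at most $w(D_i)\le2^j$. By induction it lies in $W'_P$, and the claim follows.

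It remains to find a subsequence $j_1,\dots,j_r$ of $s(\ell_P)$ with $w(D_i)\le2^{j_i}$. Such a subsequence of $s(\ell)$ exists for any positive integers with sum at most $2^\ell$. This is clear for $\ell=0$. For $\ell>0$, match the middle entry with the first term at which the partial sum exceeds $2^{\ell-1}$, if there is one. The terms before it and the terms after it each have sum at most $2^{\ell-1}$. By induction they are matched in the two copies of $s(\ell-1)$. ∎

**Theorem 7.** *Given an NSA $S$ with $n$ states and $k$ pairs and a game $\mathcal G$, the winner can be decided simultaneously in*

- *space $n^{O(n)}\cdot(|S|+|\mathcal G|)^{O(1)}$, and*
- *time $n^{n^2}2^{O(n^2)}\cdot(|S|+|\mathcal G|)^{O(1)}$.*

*For $k\le n$, the time of the same algorithm is $2^{O(nk\log n)}\cdot(|S|+|\mathcal G|)^{O(1)}$.*

*Proof.* Call Solve on the skeleton of length $0$, with both targets empty and $\ell_E=\ell_A=\ell=\lceil\log W\rceil$. By (3) and Theorem 6, it returns the two winning regions. The winner of $\mathcal G$ is the winner from $(p_I,f)$, where $\operatorname{dom}f=Q_0$.

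The recursion has depth at most $H$. Each level stores a constant number of sets of at most $|V|(H+1)^n$ configurations, its skeleton, the current extension and a counter of $O(\ell)$ bits. The counter suffices because the $i$-th entry of $s(\ell)$ is the exponent of $2$ in $i$. This gives the space bound.

For the time bound, we count the calls on a fixed skeleton. Along the path to such a call, the parameter of each player runs through a non-increasing sequence in $\{0,\dots,\ell\}$ of fixed length at most $H$. There are at most $2^{H+\ell}$ such sequences. The value $j$ occurs $2^{\ell'-j}$ times in $s(\ell')$, so each sequence arises in at most $2^\ell$ ways. For the two players together, this gives at most $2^{2H+4\ell}$ calls.

A call has fewer than $2^{\ell+1}$ iterations. Apart from recursion, each takes time polynomial in $(H+1)^n$, $|S|$ and $|\mathcal G|$. The total time is therefore the number of skeletons multiplied by
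$$2^{O(n\mu+n\log n)}\cdot(|S|+|\mathcal G|)^{O(1)}.$$
Both time bounds now follow from Lemma 2. ∎

The space bound has a consequence for lower bounds.

**Corollary 8.** *If $\mathrm P=\mathrm{PSPACE}$, then games for NSA can be solved in time $n^{O(n)}\cdot(|S|+|\mathcal G|)^{O(1)}$.*

*Proof.* Pad the input with $n^n$ extra symbols. By Theorem 7, the padded problem is in PSPACE. ∎

Hence the known state lower bounds cannot be turned into unconditional time lower bounds of the same order without separating these two classes.

### C. Short Counterexamples

Searching a complement automaton bounds the shortest counterexample to universality by $2^{O(n^2\log n)}$. Skeletons give a much smaller bound.

**Theorem 9.** *If an NSA with $n$ states is not universal, then it rejects a word $uv^\omega$ with $|uv|=n^{O(n)}$.*

*Proof.* Call a labelling *reachable* if its domain is the set of states reached from $Q_0$ on some finite word. Choose a longest skeleton $t$ that has a live rejecting trace starting in a reachable labelling. The skeleton of length $0$ has one, so $t$ exists. By maximality, no lift of this trace is live. By Lemma 4, the length of $t$ is even, so $t$ has at most $H$ extensions.

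The trace eventually stays in one strongly connected component $C$ of the graph of live labellings of $t$. For every extension $t'$, the component $C$ thus contains a finite path along which the lift from its first labelling reaches a labelling that is not live. A shortest such path repeats no labelling of $t'$, so its length is below $M=(H+1)^n$.

Join these paths into a non-empty cycle in $C$ of length $O(HM)$, and let $v$ be its word. On the resulting periodic trace, every extension has arbitrarily late lifts that are not live. By Lemma 4, this trace is rejecting. The domain of its first labelling is reached from $Q_0$ by a word $u$ of length below $2^n$. Hence $uv^\omega\notin L(S)$. ∎

## VI. Lower Bound Complexity

We use two standard hypotheses [21].

- ETH: for some $\eta>0$, 3-SAT with $N$ variables cannot be solved in time $O(2^{\eta N})$.
- SETH: for every $\eta>0$ there is a $q$ such that $q$-SAT cannot be solved in time $O(2^{(1-\eta)N})$.

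### A. Testers

The idea is to store a truth assignment in registers, and to let an NSA detect inconsistent statements about them.

**Definition 8 (Tester).** An *$(r,z)$-tester* is an NSA together with three-letter words $u_{x,v}=\alpha_x\beta_{x,v}\gamma_x$, for $r$ *registers* $x$ and $z$ *values* $v$. It accepts an infinite concatenation of these words iff, for some $x$ and some $v\neq v'$, both $u_{x,v}$ and $u_{x,v'}$ occur infinitely often.

**Lemma 10.** *Given an $(r,z)$-tester and a formula $\varphi$ in negation normal form with at most $r\lfloor\log z\rfloor$ variables, one can construct in polynomial time an NSA that is non-universal iff $\varphi$ is satisfiable. It has the same number of pairs as the tester and $O(\log|\varphi|)$ more states.*

*Proof.* Assign at most $\lfloor\log z\rfloor$ variables to each register. Decode the values of a register onto all assignments of its variables.

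Write $\varphi$ as a series-parallel graph whose edges carry literals, with conjunction as series composition and disjunction as parallel composition. An assignment satisfies $\varphi$ iff it satisfies all literals on some path from source to sink. Identify the sink with the source, and take it as the initial position.

Replace an edge whose literal belongs to register $x$ by three consecutive steps. The first is a move $\alpha_x$. The second offers a move $\beta_{x,v}$ for each $v$ that makes the literal true. The third is a move $\gamma_x$. All positions belong to Adam.

If $\varphi$ is satisfiable, Adam repeats one satisfied path with fixed values, and the tester rejects. Conversely, on a rejected play each register is eventually used with at most one value. These values satisfy every late path from source to sink, and hence $\varphi$. Now apply Lemma 1. ∎

**Lemma 11.**

*(a) For fixed $s\ge2$ and all $d\geq2$, there is an $(s(s-1)d,\ d!)$-tester with $(s+2)d$ states, constructible in time $2^{O(d\log d)}$.*

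*(b) For $p\ge1$ and $\kappa\geq2$, there is a $(p,\kappa!)$-tester with $p+2\kappa$ states and $\kappa+1$ pairs, constructible in time $(p\cdot\kappa!)^{O(1)}$.*

*Proof.* (a) The states are the *homes* $y_{g,i}$, the *buffers* $z_i$ and the *markers* $b_i$, for $g\in[s]$ and $i\in[d]$. The homes are initial. Those with the same $g$ form *block* $g$.

A register is a pair $x=(y,g)$, where $y$ is a home outside block $g$. A value is a permutation $\sigma$ of $[d]$. On all three letters of $u_{x,\sigma}$, the homes outside block $g$ loop. The only other transitions are the following, for all $i\in[d]$:

| Letter | Transitions for block $g$ | Transitions for the excursion |
|---|---|---|
| $\alpha_x$ | $y_{g,i}\to z_i$ | $y\to y_{g,i}$ |
| $\beta_{x,\sigma}$ | $z_i\to z_i$ | $y_{g,i}\to b_{\sigma(i)}$ |
| $\gamma_x$ | $z_i\to y_{g,i}$ | $b_i\to y$ |

After each word, every run is back at the home where it started. The runs of block $g$ wait in the buffers. Meanwhile a run with home $y$ may make an *excursion* through $y_{g,i}$ and $b_{\sigma(i)}$, for an index $i$ of its choice.

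One Streett pair has the homes as $B$ and the markers as $G$. In addition, for each $j\in[d]$ and each set $J$ that contains exactly $j$ homes of every block, there is a pair with $B=\{b_j\}$ and with $G$ the set of homes outside $J$. So a run is accepting iff $I=\mathsf{Inf}(\rho)$ contains a marker and, for each $b_j\in I$, some block has more than $j$ members in $I$.

Suppose that every register eventually has at most one value. Take a run with home $y$ for which $I$ contains a marker, and let $j$ be maximal with $b_j\in I$. In the block of $y$, only $y$ belongs to $I$. In any other block $g$, only homes $y_{g,i}$ with $\sigma(i)\le j$ belong to $I$, where $\sigma$ is the final value of $(y,g)$. No block has more than $j$ members in $I$, so the run is rejecting.

Conversely, let $(y,g)$ take two values $\sigma\neq\sigma'$ infinitely often. For some $j$, the sets $\sigma^{-1}([j])$ and $\sigma'^{-1}([j])$ differ, so their union has more than $j$ elements. Consider the run with home $y$ that cycles through all excursions of these two words with marker index at most $j$, and makes no others. It visits more than $j$ homes of block $g$ infinitely often, and is accepting.

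(b) Take initial homes $y_1,\dots,y_p$, which loop on every letter, and states $b_i,g_i$ for $i\in[\kappa]$. A value is a linear order $<$ on $[\kappa]$. Add the transitions $y_x\to b_i$ on $\alpha_x$, the transitions $b_i\to g_j$ for $j<i$ on $\beta_{x,<}$, and the transitions $g_j\to y_x$ on $\gamma_x$. The pairs are $\langle\{g_i\},\{b_i\}\rangle$ for all $i$, and $\langle\{b_1,\dots,b_\kappa\},\{y_1,\dots,y_p\}\rangle$.

An accepting run visits some $b_i$ infinitely often. If its register eventually has one order, take the largest such $i$ in that order. Then $g_i$ is visited only finitely often, a contradiction. Conversely, two different orders disagree on some $\{i,j\}$. If both occur infinitely often for $x$, the run from $y_x$ that alternates the excursions $b_ig_j$ and $b_jg_i$ is accepting. ∎

### B. Lower Bound for Arbitrary $k$

**Theorem 12.** *Suppose that, for some $0<\varepsilon<1$, universality of NSA can be decided in time $n^{(1-\varepsilon)n^2}|S|^{O(1)}$. Then satisfiability of polynomial-size formulas with $N$ variables can be decided in time $O(2^{(1-\varepsilon/2)N})$, and SETH is false. The same holds for inclusion, realizability and game solving.*

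*Proof.* Fix $s$ so large that
$$(1-\varepsilon)\frac{(s+2)^2}{s(s-1)}<1-\frac\varepsilon2.$$
Given a formula with $N$ variables, take the least $d$ with $s(s-1)d\lfloor\log d!\rfloor\geq N$. Then $N=(1+o(1))\,s(s-1)d^2\log d$.

Lemmas 10 and 11(a) give an NSA with $n=(s+2)d+O(\log N)$ states. Consequently
$$n^2\log n=(1+o(1))\frac{(s+2)^2}{s(s-1)}N.$$
Its size and construction time are $2^{O(d\log d)}=2^{o(N)}$. The assumed algorithm therefore decides satisfiability within the stated time. Universality is a special case of the other three problems. ∎

Under SETH, the exponent $n^2\log n$ of Theorem 7 is thus exact, including its leading constant. The automata in this proof have exponentially many letters and pairs. Part (b) of the next theorem uses automata of polynomial size.

### C. Lower Bound for $k\le n$

Call a function $k(n)\le n$ *regular* if it is non-decreasing, computable in time polynomial in $n$, and satisfies $k(2n)=O(k(n))$. Constants, $\lceil\log n\rceil$ and $n$ are examples.

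**Theorem 13.** *Assume ETH, and let $k=k(n)$ be regular. There is an $\varepsilon>0$ such that the following hold for NSA with $n$ states and at most $k$ pairs.*

*(a) If $k\ge3$ for large $n$, universality cannot be decided in time $2^{\varepsilon nk\log k}|S|^{O(1)}$.*

*(b) If $k\ge2$ for large $n$, realizability cannot be decided in time $2^{\varepsilon nk\log n}|S|^{O(1)}$.*

*Proof.* Let $\varphi$ be a 3-CNF formula with $N$ variables. For a parameter $p$, put $\kappa=k(p)-1$.

(a) Take the least $p$ with $p\lfloor\log\kappa!\rfloor\ge N$, and apply Lemmas 10 and 11(b). The resulting NSA has $p\le n=O(p)$ states, $k(p)\le k(n)$ pairs and size $2^{o(N)}$. By regularity, $nk(n)\log k(n)=O(N)$. A sufficiently small $\varepsilon$ would therefore contradict ETH.

(b) Take the least $p$ with $\kappa p\lfloor\log p\rfloor\ge N$. Distribute the variables over registers $(l,x)\in[\kappa]\times[p]$ with values in $[p]$, as in Lemma 10. Call $l$ the *level* of the register.

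The NSA has initial homes $r_1,\dots,r_p,d_1,\dots,d_p$, and states $b_l,g_l$ for $l\in[\kappa]$. Its pairs are $\langle\{g_1,\dots,g_{l-1}\},\{b_l\}\rangle$ for all $l$, and one pair with the homes as $B$ and all $g_l$ as $G$.

An *arc* $y\to y'$ of level $l$, between two distinct homes, is a two-letter word. It takes $y$ through $g_l$ back to $y$, takes $y'$ through $b_l$ back to $y'$, and keeps the other homes in place. On a sequence of arcs, each home has exactly one run. This run is accepting iff, for some $l$, it visits $g_l$ infinitely often and $b_1,\dots,b_l$ only finitely often.

The *assertion* that register $(l,x)$ has value $v$ consists of the level-$l$ arcs $r_v\to d_x$ and $d_x\to r_u$ for $u<v$. The game proceeds in rounds. Adam picks a clause, Eva picks an assertion that makes one of its literals true, and Adam picks an arc of that assertion, which is then played. The choices themselves carry a neutral letter.

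Suppose that $\varphi$ is satisfiable, and let Eva take all assertions from one satisfying assignment. At each level, give $r_u$ height $u$, and give $d_x$ height $v-\frac12$ if its register has value $v$. Then all played arcs go downwards. Let $l$ be the least level played infinitely often. Among the level-$l$ arcs played infinitely often, let $y$ be a highest source. The run of $y$ visits $g_l$ infinitely often and $b_1,\dots,b_l$ only finitely often. So Eva wins.

Conversely, suppose that Eva wins. Her objective is a Rabin condition on the moves, with one pair for each home and level. In a Rabin game, the Rabin player has a positional winning strategy whenever she wins [22]. Such a strategy selects one assertion for each clause.

Suppose two selected assertions gave a register $(l,x)$ values $v<v'$. Adam could alternate between the two clauses and play $r_v\to d_x$ and $d_x\to r_v$. The runs of these two homes would visit both $b_l$ and $g_l$ infinitely often, and no other level would be played. All runs would be rejecting. Hence the selected assertions are consistent, and they satisfy $\varphi$.

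The game has polynomial size. Lemma 1 gives a realizability instance with $p\le n=O(p)$ states and $k(p)$ pairs. As $nk(n)\log n=O(N)$, the claim follows as in (a). ∎

Part (b) matches Theorem 7. For $k\ge\log n$, part (a) matches, up to a constant in the exponent, the cost of testing the Rabin automaton of [5] for universality.

### D. Unconditional Lower Bound

For $k=n$, Rabin and Streett automata both need $2^{\Theta(n^2\log n)}$ states for determinization [7], [18]. For Streett automata, a time lower bound of this order faces the obstacle of Corollary 8. We now show that Rabin automata do not.

**Theorem 14.** *Let $k(n)\geq1$ be regular, and put $s(m)=m\,k(m)\lceil\log m\rceil$. Every language in $\mathrm{DTIME}(2^{O(s)})$ reduces in polynomial time to realizability for NRA with $\Theta(m)$ states and $k(m)$ pairs, where $m$ is the input length. For $k=1$, an NSA with one pair can be used instead.*

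*Consequently, for some $\varepsilon>0$, realizability for NRA with $n$ states and at most $k(n)$ pairs cannot be decided in time $2^{\varepsilon nk\log n}|S|^{O(1)}$.*

*Proof.* By [23], the complement of the language is accepted by an alternating one-tape machine $\mathcal M$ that uses space $O(s)$ and halts on all branches. Write $k=k(m)$. Cut the tape into $O(mk)$ blocks of length $\Theta(\log m)$, so that the possible contents of a block can be numbered in $[m]$.

We use a memory with addresses $[p]\times[k]$, where $m\le p=O(m)$. A block with content $v$ is stored at two addresses, once as $v$ and once as $m+1-v$.

*The game.* A position records the state of $\mathcal M$, the head position and the content of the current block. Adam resolves existential choices, and Eva resolves universal ones. When the head changes blocks, the game emits *write* operations for the old block. Adam then claims a content for the new block, and the game emits *read* operations with the claimed values. If the claim is false, one of the two reads *overstates*: its value exceeds the value last written at its address.

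The play begins with a *restart*, which writes the whole initial tape and resets $\mathcal M$. Eva may order a restart before any step. An accepting state of $\mathcal M$ idles. If $\mathcal M$ rejects or leaves its tape, the play enters a sink that emits a letter $\#$ forever. All remaining moves carry a neutral letter. The game has polynomial size.

*The automaton.* Its states are $r_1,\dots,r_m$, which are initial, together with $d_1,\dots,d_p$, $y_1,\dots,y_k$, $z_1,\dots,z_k$ and $f$. The states $r_u$ and $d_j$ loop, except where stated below.

- Writing $v$ at $(j,i)$ takes two letters. The first adds $r_v\to y_i$ and replaces the loop of $d_j$ by $d_j\to z_i$. The second adds $y_i\to d_j$ and $z_i\to d_j$.
- Reading $v$ at $(j,i)$ takes three letters. They add, in turn, $d_j\to y_i$, then $y_i\to f$, then $f\to r_u$ for all $u<v$.
- On $\#$, every $r_u$ may go to $f$, and $f$ loops.

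The $i$-th Rabin pair is $A_i=\{f\}$, $R_i=\{z_i\}\cup\{y_{i'}\mid i'\neq i\}$.

*If $\mathcal M$ accepts*, Adam follows his winning strategy for $\mathcal M$ and makes only true claims. The sink is never reached. Consider a run that eventually avoids $R_i$. Between two consecutive late visits to $f$, it enters some $r_u$ and moves to some $d_j$ during a write of $u$ at $(j,i)$. It leaves $d_j$ during a read at $(j,i)$. There is no write at $(j,i)$ in between, as that would force a visit to $z_i$. So the value read is $u$, and the run next enters some $r_{u'}$ with $u'<u$. This cannot happen infinitely often. Hence no run is accepting, and Adam wins.

*If $\mathcal M$ rejects*, Eva follows her winning strategy for $\mathcal M$ and restarts after every false claim. If there are finitely many false claims, the play reaches the sink and she wins.

Otherwise there are an address $(j,i)$ and a value $u$ such that infinitely many reads at $(j,i)$ overstate a written value $u$. Every restart rewrites this address, so the corresponding writes occur arbitrarily late. A run can wait in $r_u$, move to $d_j$ at such a write, and return to $r_u$ through $f$ at the overstating read. Repeating this, it visits $f$ infinitely often and never visits $R_i$. So Eva wins.

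Lemma 1 completes the reduction. For $k=1$, delete $z_1$ and use the Streett pair $\langle\{f\},Q\rangle$.

Finally, the time hierarchy theorem [24] gives a language in $\mathrm{DTIME}(2^{3s})\setminus\mathrm{DTIME}(2^s)$. Its instances reduce to automata with $m\le n=O(m)$ states, so $nk(n)\log n=O(s(m))$. For small $\varepsilon$, the excluded algorithm would decide this language in time $2^s$. ∎

This bound is tight. An NRA translates into a Büchi automaton with $O(nk)$ states, to which Theorem 7 applies with one pair.

The case $k=1$ also bears on the space bound of Theorem 7. Improving it to $n^{o(n)}$ would place $\mathrm{DTIME}(2^{O(m\log m)})$ inside $\mathrm{DSPACE}(2^{o(m\log m)})$.

## VII. Conclusion

We have shown that games for an $n$-state NSA can be decided in time $n^{(1+o(1))n^2}$ and space $n^{O(n)}$. The time is optimal under SETH, already for universality. For $2\le k\le n$, the time $2^{O(nk\log n)}$ for realizability is optimal under ETH. Thus, under these hypotheses, the exponent of Streett determinization is also the exponent of the time needed by its applications. Their memory, and the length of counterexamples to universality, stay at the level of Büchi automata. For Rabin automata, the corresponding time lower bound holds unconditionally.

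Two questions remain. For $k\le n$, our bounds determine the exponent only up to a constant factor. Also, the algorithm decides the winner without writing down a strategy, and it would be useful to find a compact representation of strategies based on skeletons.
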